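\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bc}{{\beta_c}}
\newcommand{\bs}{{\beta_c\sigma}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cp}{{\text{\normalfont\copyright}}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\sr}{\to_{\mathsf s}}
\newcommand{\nsr}{\to_{\neg\mathsf s}}
\newcommand{\xr}{\to_{\mathsf x}}
\newcommand{\ler}{\to_{\mathsf{le}}}
\newcommand{\hole}{\langle\,\rangle}

\title{A short proof of evaluation and normalization\\
in the computational core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The computational core is the untyped $\lambda$-calculus whose rewrite rules
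are the three monadic laws. Faggian, Guerrieri, de'Liguoro and Treglia
identified strategies that find a value, or a normal form, whenever there is
one. We prove their theorems from scratch. The key observation is that the five
critical pairs close with equal weight on both sides when associativity steps
are given weight zero. Newman's argument and an inductive proof of surface
factorization do the rest.
\end{abstract}

\section{Introduction}

A calculus allows rewriting anywhere in a term, whereas an evaluator follows a
fixed policy. Since Plotkin \cite{Plo75}, the two are reconciled by showing that
the policy misses no result that unrestricted rewriting can reach. We consider
this problem for the \emph{computational core} $\lambda_\cp$ of de'Liguoro and
Treglia \cite{dLT20}, a minimal untyped form of Moggi's computational calculus
\cite{Mog91}.

\paragraph{The Monadic Rules.}
Besides a rule $\bc$ that passes a value to a function, $\lambda_\cp$ has a rule
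$\id$ for the identity law and a rule $\sigma$ for associativity. These two
rules obstruct the usual arguments. Weak reduction, which does not enter
abstractions, is not confluent, and its steps cannot always be moved to the
front of a sequence. Surface reduction, which does not enter returned values, is
confluent but lacks the diamond property.

\paragraph{Values and Normal Forms.}
Faggian, Guerrieri, de'Liguoro and Treglia \cite{FGLT} overcame these obstacles.
Their main results, valid for open and closed terms, are the following.
\begin{enumerate}
\item \emph{Surface factorization} (Theorem~\ref{thm:fact} below): in any
reduction, the surface steps can be done first.
\item \emph{Returning a value} (Theorem~\ref{thm:value}): if a term reduces to a
returned value, then weak $\bc$ steps reach one, and so do root $\bs$ steps.
\item \emph{Normalization} (Theorems~\ref{thm:iota} and~\ref{thm:strategy}): a
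term has a normal form exactly when it has a $\bs$-normal form. Iterating weak
or surface $\bs$-reduction always finds the latter, and identity steps then lead
to the former.
\end{enumerate}
The proof in \cite{FGLT} starts from Simpson's results on a linear
$\lambda$-calculus \cite{Sim05} and a modular factorization theorem
\cite{AFG21}. It then postpones identity steps by decreasing diagrams, proves
two quantitative weak factorizations, and combines them with the confluence of
several subsystems to show that surface reduction is uniformly normalizing.

\subsection{Content and Contributions}

We prove the three results in full, using none of these ingredients and no
external theorem. Two short arguments replace them.

\paragraph{Counting Identity Steps.}
We keep $\id$ steps where they are and \emph{count them together with $\bc$
steps}, while $\sigma$ steps count for nothing. Every peak of surface steps then
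closes with the same count on both sides. The proof of Newman's lemma turns this
local property into a global one: if one surface sequence reaches a surface
normal form, all maximal ones reach it. This remains true when reduction
continues inside the parts of a term that have become stable. The resulting
\emph{external} reduction contains all the strategies of \cite{FGLT}, so weak
reduction needs no separate analysis.

\paragraph{Factorization by Induction.}
It remains to exhibit \emph{one} successful sequence. For this we adapt the
inductive proof of standardization \cite{Loa98,Kas00}, with surface steps in
place of head steps. Each monadic rule takes one line.

\paragraph{A Roadmap.}
Section~\ref{sec:prelim} proves the weighted form of Newman's lemma, and
Section~\ref{sec:core} defines the calculus. Sections~\ref{sec:surface}
and~\ref{sec:fact} contain the two arguments above. They are applied to
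\textbf{evaluation} in Section~\ref{sec:value} and to \textbf{normalization} in
Section~\ref{sec:norm}. Section~\ref{sec:related} discusses related work.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Rewriting.}
Let $\to$ be a reduction and $\to^*$ its reflexive-transitive closure. An
element is \emph{normal} if no step starts from it, and \emph{normalizing} if it
reduces to a normal element. A sequence of steps is \emph{maximal} if it is
infinite or ends in a normal element. Every sequence extends to a maximal one.

\paragraph{Weights.}
Suppose that each step carries a \emph{weight} in $\mathbb N$. The weight of a
finite sequence is the sum of the weights of its steps.

\begin{definition}[Balanced reduction]
Reduction $\to$ is \emph{balanced} if every peak $b\leftarrow a\to c$ extends to
two sequences $a\to b\to^*d$ and $a\to c\to^*d$ of equal weight.
\end{definition}

The next lemma is a variant of Newman's lemma \cite{New42} and of known criteria
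for random descent \cite{Toy92,vOT16}.

\begin{lemma}[Weighted Newman lemma]\label{lem:newman}
Assume that $\to$ is balanced and has no infinite sequence of steps of weight
$0$. If $a\to^*u$ with weight $n$ and $u$ is normal, then every maximal sequence
from $a$ is finite, ends in $u$, and has weight $n$.
\end{lemma}

\begin{proof}
We use induction on $n$ and, for fixed $n$, well-founded induction on $a$ along
the steps of weight $0$. The case where $a$ is normal is trivial. Otherwise, let
the given sequence start with $a\to b$, of weight $i$, and let an arbitrary
maximal sequence start with $a\to c$, of weight $j$. Extend these steps to
sequences $a\to b\to^*d$ and $a\to c\to^*d$ of the same weight $k$.

The induction hypothesis applies to $(n-i,b)$, whether $i>0$ or $i=0$. Applied
to a maximal extension of $b\to^*d$, it gives $d\to^*u$ with weight $n-k$. Hence
$c\to^*d\to^*u$ has weight $n-j$, and the induction hypothesis applies to
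$(n-j,c)$ too. So the rest of the maximal sequence is finite, ends in $u$, and
has weight $n-j$.
\end{proof}

\section{The Computational Core}\label{sec:core}

\begin{definition}[Terms and rules \cite{dLT20,FGLT}]\label{def:core}
A term is a value or a computation:
\[
V,W::=x\mid\lambda x.M\quad\text{(values)}\qquad\quad
L,M,N,P,Q::={!V}\mid VM\quad\text{(computations)}.
\]
A computation $!V$ is a \emph{returned value}. With $\I=\lambda x.!x$, the rules
are
\begin{align*}
(\lambda x.M)(!V)&\mapsto_\bc M[V/x]\\
\I M&\mapsto_\id M\\
(\lambda y.N)((\lambda x.M)L)&\mapsto_\sigma(\lambda x.(\lambda y.N)M)L
\qquad(x\text{ not free in }\lambda y.N).
\end{align*}
We write $\bs$ for the union of $\bc$ and $\sigma$, and $\cp$ for the union of
all three rules. The rule $\iota$ is the part of $\id$ that is not an instance
of $\bc$, that is, the case where $M$ is not a returned value.
\end{definition}

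Terms are taken up to renaming of bound variables, which are chosen fresh
whenever needed.

\paragraph{Reduction.}
Arbitrary, surface and weak contexts are given respectively by
\begin{gather*}
\mathsf C::=\hole\mid V\mathsf C\mid(\lambda x.\mathsf C)M\mid
{!\lambda x.\mathsf C},\\
\mathsf S::=\hole\mid V\mathsf S\mid(\lambda x.\mathsf S)M,
\qquad\quad
\mathsf W::=\hole\mid V\mathsf W .
\end{gather*}
The closures of a set of rules $\gamma$ under these contexts are $\to_\gamma$,
$\to_{\mathsf s,\gamma}$ and $\to_{\mathsf w,\gamma}$. Its closure under the
contexts that are not surface is $\to_{\neg\mathsf s,\gamma}$. The steps
$\mapsto_\gamma$ are called \emph{root} steps. Root steps are weak, and weak
steps are surface.

\paragraph{Notation.}
Throughout, $\rho$ is either $\bs$ or $\cp$, and statements that do not specify
the rules hold for both choices. We abbreviate $\to_\rho$,
$\to_{\mathsf s,\rho}$, $\to_{\neg\mathsf s,\rho}$ to $\to$, $\sr$, $\nsr$. A
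step is given together with its rule and its position.

\medskip
Surface contexts compose, and substitution preserves both surface contexts and
instances of rules. This gives the following fact, which we use freely.

\begin{fact}[Stability]\label{fact:stable}
If $M\sr M'$, then $\mathsf S\langle M\rangle\sr\mathsf S\langle M'\rangle$ and
$M[V/x]\sr M'[V/x]$, by the same rule.
\end{fact}

\paragraph{Rigid Computations.}
We call a computation \emph{rigid} if it has one of the forms
\[
!x,\qquad !\lambda x.P,\qquad xP,\qquad(\lambda y.Q)(xP).
\]
Its \emph{components} are the displayed $P$ and $Q$, which are arbitrary
computations.

\begin{fact}[Rigid computations]\label{fact:rigid}\hfill
\begin{enumerate}
\item Each computation is exactly one of the following: a $\bc$-redex, a
$\sigma$-redex, or rigid.
\item A step from a rigid computation either takes place in a component or is
the root step $\I(xP)\mapsto_\id xP$.
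\item A computation is $\bs$-normal if and only if it is rigid and its
components are $\bs$-normal.
\end{enumerate}
\end{fact}

\begin{proof}
The computations $!V$ and $xP$ are rigid. The computation $(\lambda y.Q)M$ is a
$\bc$-redex, a $\sigma$-redex or rigid according as $M$ is $!V$,
$(\lambda x.P)L$ or $xP$. This gives Point~1. Point~2 follows because $!V$ and
$xP$ are never redexes, and Point~3 follows from the first two.
\end{proof}

\section{Operational Properties of Surface Reduction}\label{sec:surface}

We give \emph{weight $1$ to $\bc$ and $\id$ steps, and weight $0$ to $\sigma$
steps}. Let us check the two hypotheses of Lemma~\ref{lem:newman}.

\begin{lemma}[Termination]\label{lem:term}
There is no infinite sequence of $\sigma$ and $\id$ steps.
\end{lemma}

\begin{proof}
We use the standard measure for associativity: $|x|=1$, $|\lambda x.M|=|M|$,
$|{!V}|=|V|$ and $|VM|=|V|+2|M|$. It is positive and strictly monotone in each
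subterm. Rule $\id$ takes $1+2|M|$ to $|M|$, and rule $\sigma$ takes
$|N|+2|M|+4|L|$ to $|N|+2|M|+2|L|$.
\end{proof}

\begin{proposition}[Balance]\label{prop:balance}
Surface reduction $\sr$ is balanced.
\end{proposition}

\begin{proof}
Consider two distinct surface steps from the same computation. If their redexes
are disjoint, the steps can be done in either order. Otherwise we may assume
that one redex is the whole term, by Fact~\ref{fact:stable}.

Name the parts of this root redex as in Definition~\ref{def:core}. The other
redex cannot be in the value $V$ of rule $\bc$, which lies under $!$. Suppose it
is in one of the parts $M$, $N$, $L$. That part occurs in the contractum exactly
once, at a surface position, and is unchanged except for the substitution made
by $\bc$. By Fact~\ref{fact:stable}, the two steps can again be done in either
order, with the same rules and the same result.

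Five overlaps remain. The root can be an $\id$-redex and also a $\bc$- or
$\sigma$-redex. Or it can be a $\sigma$-redex whose argument is a $\bc$-, $\id$-
or $\sigma$-redex. Below, $A$ is an abstraction and all steps are surface.
\begin{enumerate}
\item $\I(!V)$ reduces to $!V$ both by $\id$ and by $\bc$.
\item $\I((\lambda x.M)L)$ reduces to $(\lambda x.M)L$ by $\id$, and
\[\I((\lambda x.M)L)\to_\sigma(\lambda x.\I M)L\to_\id(\lambda x.M)L.\]
\item $A((\lambda x.M)(!V))$ reduces to $A(M[V/x])$ by $\bc$, and
\[A((\lambda x.M)(!V))\to_\sigma(\lambda x.AM)(!V)\to_\bc A(M[V/x]).\]
\item $A(\I L)$ reduces to $AL$ by $\id$, and, writing $A=\lambda y.N$,
\[A(\I L)\to_\sigma(\lambda x.A(!x))L\to_\bc(\lambda x.N[x/y])L=AL.\]
\item $P=A((\lambda y.N)((\lambda x.M)L))$ has two $\sigma$ steps, which are
joined by
\begin{align*}
P&\to_\sigma(\lambda y.AN)((\lambda x.M)L)
  \to_\sigma(\lambda x.(\lambda y.AN)M)L,\\
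P&\to_\sigma A((\lambda x.(\lambda y.N)M)L)
  \to_\sigma(\lambda x.A((\lambda y.N)M))L\\
 &\to_\sigma(\lambda x.(\lambda y.AN)M)L.
\end{align*}
\end{enumerate}
Both sides have weight $1$ in Cases 1--4, and weight $0$ in Case~5. For
$\rho=\bs$ only Cases 3 and 5 arise, and they use no $\id$ step.
\end{proof}

Case~4 exchanges an $\id$ step for a $\bc$ step, which is why the two rules are
counted together. Lemma~\ref{lem:newman} now applies.

\begin{corollary}[Uniform normalization]\label{cor:uniform}
If $M\sr^*N$ and $N$ is $\sr$-normal, then all maximal $\sr$-sequences from $M$
are finite, end in $N$, and have the same weight.
\end{corollary}

\section{Surface Factorization}\label{sec:fact}

\begin{theorem}[Surface factorization]\label{thm:fact}
If $M\to^*N$, then $M\sr^*L\nsr^*N$ for some $L$.
\end{theorem}

The proof uses a relation $\leadsto$ on terms, which says that the right-hand
term can be produced from the outside in, by surface steps at each level. It is
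defined inductively by
\begin{gather*}
\frac{}{x\leadsto x}\qquad\qquad
\frac{M\leadsto M'}{\lambda x.M\leadsto\lambda x.M'}\\[6pt]
\frac{L\sr^*{!V}\qquad V\leadsto V'}{L\leadsto{!V'}}\qquad\qquad
\frac{L\sr^*VM\qquad V\leadsto V'\qquad M\leadsto M'}{L\leadsto V'M'}
\end{gather*}
The right-hand term determines the last rule of a derivation, so the rules can
be inverted. Taking empty surface sequences shows that $\leadsto$ is reflexive
and compatible with all constructors.

\begin{lemma}[Closure properties]\label{lem:std}\hfill
\begin{enumerate}
\item If $L\sr^*M\leadsto N$, then $L\leadsto N$.
\item For terms $T\leadsto T'$ and values $V\leadsto V'$, we have
$T[V/x]\leadsto T'[V'/x]$.
\item If $P\leadsto Q\to Q'$, then $P\leadsto Q'$.
\item If $M\to^*N$, then $M\leadsto N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Point~1, prefix the surface sequence in the last rule. Point~2 is by
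induction on the derivation of $T\leadsto T'$: the axioms $x\leadsto x$ are
replaced by $V\leadsto V'$, and surface sequences are preserved by
Fact~\ref{fact:stable}.

Point~3 is by induction on the context of the step $Q\to Q'$. If the context is
not empty, invert the rules for its outer constructors, apply the induction
hypothesis to the premise containing the redex, and apply the same rules again.
If it is empty, invert the rules along the left-hand side of the rewrite rule.
This gives the first surface sequence in each case below, where every unprimed
term $L,M,N,V$ is related by $\leadsto$ to its primed version.
\begin{itemize}
\item Rule $\bc$, with $Q=(\lambda x.M')(!V')$. By Point~2,
\[P\sr^*(\lambda x.M)(!V)\sr M[V/x]\leadsto M'[V'/x]=Q'.\]
\item Rule $\sigma$, with $Q=(\lambda y.N')((\lambda x.M')L')$. By
compatibility,
\[P\sr^*(\lambda y.N)((\lambda x.M)L)\sr(\lambda x.(\lambda y.N)M)L
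\leadsto Q'.\]
\item Rule $\id$, with $Q=(\lambda x.!x)M'$. Inversion gives a body
$P_0\leadsto{!x}$, which means $P_0\sr^*{!x}$. Therefore
\[P\sr^*(\lambda x.P_0)M\sr^*(\lambda x.!x)M\sr M\leadsto M'=Q'.\]
\end{itemize}
In each case Point~1 gives $P\leadsto Q'$. Point~4 follows from reflexivity and
Point~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
By Lemma~\ref{lem:std}.4, it suffices to show that $M\leadsto N$ implies
$M\sr^*\cdot\nsr^*N$. We use induction on $N$. If $N={!x}$, then $M\sr^*N$. If
$N={!\lambda x.P'}$, then $M\sr^*{!\lambda x.P}$ with $P\leadsto P'$. By
induction $P\to^*P'$, and under $!$ these steps are not surface. If
$N=(\lambda x.Q')P'$, then $M\sr^*(\lambda x.Q)P$ with $Q\leadsto Q'$ and
$P\leadsto P'$. Induction gives a factorized sequence for each; perform their
two surface parts and then their two non-surface parts. The case $N=xP'$ is the
same, without $Q$.
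\end{proof}

\section{Returning a Value}\label{sec:value}

Both $\to_{\mathsf w,\bc}$ and $\mapsto_\bs$ are deterministic. For the first,
every computation has the form $V_1(\cdots(V_n(!V_0))\cdots)$, and only
$V_n(!V_0)$ can be a weak $\bc$-redex. For the second, use
Fact~\ref{fact:rigid}.1. On an open term, either reduction may stop at a
variable in function position. We define the \emph{stuck} computations by
\[B::=xM\mid(\lambda x.M)B.\]

\begin{lemma}[Stuck computations]\label{lem:stuck}\hfill
\begin{enumerate}
\item A normal form of $\to_{\mathsf w,\bc}$ or of $\mapsto_\bs$ is a returned
value or is stuck.
\item Every $\to_\cp$-reduct of a stuck computation is stuck.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Only the form $(\lambda x.M)N$ needs attention. If it is
$\to_{\mathsf w,\bc}$-normal, then so is $N$, and $N$ is not a returned value;
hence $N$ is stuck by induction. If it is $\mapsto_\bs$-normal, then it is
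rigid, so $N=yP$ is stuck.

2. We use induction on the stuck computation. A step inside $M$ preserves both
$xM$ and $(\lambda x.M)B$ as stuck forms, and a step inside $B$ is covered by
the induction hypothesis. A root step from $(\lambda x.M)B$ cannot be $\bc$. If
it is $\id$, it yields $B$. If it is $\sigma$, then $B=(\lambda y.N)B'$ with
$B'$ stuck, and it yields an abstraction applied to $B'$.
\end{proof}

\begin{theorem}[Returning a value]\label{thm:value}
For every computation $M$, the following conditions are equivalent.
\begin{enumerate}
\item $M\to_\cp^*{!V}$ for some value $V$.
\item The maximal $\to_{\mathsf w,\bc}$-sequence from $M$ terminates in a
returned value.
\item The maximal $\mapsto_\bs$-sequence from $M$ terminates in a returned
value.
\end{enumerate}
When they hold, the sequences in 2 and 3 have the same last term and the same
number of $\bc$ steps.
\end{theorem}

\begin{proof}
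Each of 2 and 3 implies 1. Assume 1 and take $\rho=\cp$. By
Lemma~\ref{lem:std}.4, $M\leadsto{!V}$, so $M\sr^*{!W}$ for some $W$. Note that
$!W$ is $\sr$-normal.

Each of the sequences in 2 and 3 consists of surface steps. By
Corollary~\ref{cor:uniform}, it is finite and its last term $L$ satisfies
$L\sr^*{!W}$. By Lemma~\ref{lem:stuck}, $L$ is not stuck, so it is a returned
value. Thus both sequences are maximal $\sr$-sequences. By the same corollary,
both end in $!W$ and they have the same weight.
\end{proof}

\section{Normalization and Normalizing Strategies}\label{sec:norm}

We first prove normalization for a reduction that is more liberal than the
strategies of \cite{FGLT}. The results of that paper then follow by inclusion.

\subsection{External Reduction}

\begin{definition}[External reduction]
Reduction $\xr$ is the closure of the rules $\rho$ under the contexts
\[
\mathsf X::=\mathsf S\mid{!\lambda x.\mathsf X}\mid x\mathsf X\mid
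(\lambda y.\mathsf X)(xP)\mid(\lambda y.Q)(x\mathsf X).
\]
\end{definition}

So the external steps of a non-rigid computation are its surface steps. By
Fact~\ref{fact:rigid}.2, those of a rigid computation are the external steps of
its components, together with $\I(xP)\mapsto_\id xP$ when that step is
available.

\begin{lemma}[Properties of external reduction]\label{lem:ext}\hfill
\begin{enumerate}
\item Reductions $\xr$ and $\to$ have the same normal forms.
\item Reduction $\xr$ is balanced.
\item If $M\leadsto N$ and $N$ is $\bs$-normal, then $M\xr^*N$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $M$ be $\xr$-normal. It has no root step, so it is rigid. Its components
are $\xr$-normal, hence $\to$-normal by induction. By Fact~\ref{fact:rigid}.2,
$M$ is $\to$-normal. The converse is clear.

2. We use induction on the source $M$ of two distinct steps. If $M$ is not
rigid, Proposition~\ref{prop:balance} applies. Let $M$ be rigid, and recall that
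it stays rigid however its components are changed. Steps in the same component
are joined by the induction hypothesis, and steps in different components can be
done in either order. If one step is $\I(xP)\mapsto_\id xP$, the other comes
from a step $P\xr P'$, and the peak is closed by $xP\xr xP'$ and
$\I(xP')\mapsto_\id xP'$.

3. We use induction on $N$, which is rigid with $\bs$-normal components.
Inverting $M\leadsto N$ gives $M\sr^*L$, where $L$ is rigid of the same form as
$N$, and each component of $L$ is related by $\leadsto$ to the corresponding
component of $N$. By induction, the former reduces externally to the latter. As
$L$ is rigid, these reductions give $L\xr^*N$.
\end{proof}

\begin{theorem}[External normalization]\label{thm:ext}
Let $\rho\in\{\bs,\cp\}$. If $M\to_\rho^*N$ and $N$ is $\rho$-normal, then all
maximal external $\rho$-sequences from $M$ are finite, end in $N$, and have the
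same weight. In particular, $M$ has no other $\rho$-normal form.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:std}.4 and~\ref{lem:ext}.3 give $M\xr^*N$. Apply
Lemma~\ref{lem:newman}, whose hypotheses hold by Lemmas~\ref{lem:term}
and~\ref{lem:ext}.2.
\end{proof}

\subsection{Irrelevance of Identity Steps}

\begin{lemma}[Final $\iota$ steps]\label{lem:tail}
Every maximal $\iota$-sequence from a $\bs$-normal computation is finite and
ends in a $\cp$-normal form.
\end{lemma}

\begin{proof}
An $\id$ step preserves $\bs$-normality. This follows by induction from
Fact~\ref{fact:rigid}, since the step either takes place in a component or turns
$\I(xP)$ into its subterm $xP$. The sequence is finite by Lemma~\ref{lem:term}.
Its last term is normal for $\bc$, $\sigma$ and $\iota$, hence for $\cp$.
\end{proof}

\begin{theorem}[Irrelevance of $\iota$]\label{thm:iota}
A computation is $\cp$-normalizing if and only if it is $\bs$-normalizing.
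\end{theorem}

\begin{proof}
Let $M$ be $\cp$-normalizing. A maximal external $\bs$-sequence from $M$ is also
an external $\cp$-sequence, so it is finite by Theorem~\ref{thm:ext}. Its last
term is $\bs$-normal by Lemma~\ref{lem:ext}.1. The converse follows from
Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Normalizing Strategies}

\begin{definition}[Iterated weak and surface reduction \cite{FGLT}]
Fix $\mathsf e\in\{\mathsf w,\mathsf s\}$. If $M$ is not
$\to_{\mathsf e,\bs}$-normal, its $\ler$ steps are its $\to_{\mathsf e,\bs}$
steps. If $M$ is $\to_{\mathsf e,\bs}$-normal, its $\ler$ steps are given by the
following rules, with $M$ the source of the conclusion:
\[
\frac{N\ler N'}{!\lambda x.N\ler{!\lambda x.N'}}\qquad
\frac{N\ler N'}{(\lambda x.N)L\ler(\lambda x.N')L}\qquad
\frac{V\ \bs\text{-normal}\quad N\ler N'}{VN\ler VN'}
\]
Here a value is $\bs$-normal if it is a variable or its body is $\bs$-normal.
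\end{definition}

\begin{lemma}[The strategies are external]\label{lem:incl}
Every $\ler$ step is an external $\bs$ step, and every computation that is not
$\bs$-normal has a $\ler$ step.
\end{lemma}

\begin{proof}
We use induction on the computation $M$. If $M$ is not
$\to_{\mathsf e,\bs}$-normal, it has a $\ler$ step and all such steps are
surface. Otherwise $M$ has no root $\bs$ step, so it is rigid. The term $!x$ has
no step. The $\ler$ steps of $!\lambda x.P$ and $xP$ are those of $P$. The
$\ler$ steps of $(\lambda y.Q)(xP)$ are those of $Q$ and, when $Q$ is
$\bs$-normal, those of $xP$. The latter are the steps of $P$, because $xP$ is
$\to_{\mathsf e,\bs}$-normal too.

Thus every step comes from a component, and is external by induction. If $M$ is
not $\bs$-normal, its leftmost component that is not $\bs$-normal has a $\ler$
step by induction, and this is a $\ler$ step of $M$.
\end{proof}

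\begin{theorem}[Normalization]\label{thm:strategy}
Let $\mathsf e\in\{\mathsf w,\mathsf s\}$.
\begin{enumerate}
\item If $M$ has a $\bs$-normal form $N$, then all maximal $\ler$-sequences from
$M$ terminate in $N$.
\item If $M$ has a $\cp$-normal form $N$, then each maximal $\ler$-sequence from
$M$ is finite, and each maximal $\iota$-sequence from its last term terminates
in $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:incl}, a maximal $\ler$-sequence is a maximal external
$\bs$-sequence, so Point~1 is an instance of Theorem~\ref{thm:ext}. For Point~2,
the $\ler$-sequence ends in a $\bs$-normal form by Theorem~\ref{thm:iota} and
Point~1. The $\iota$-sequence then ends in a $\cp$-normal form of $M$ by
Lemma~\ref{lem:tail}, and this is $N$ by Theorem~\ref{thm:ext}.
\end{proof}

\section{Conclusions and Related Work}\label{sec:related}

\subsection{Discussion}

The interaction of the monadic rules is confined to the five overlaps in
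Proposition~\ref{prop:balance} and the three root cases in Lemma~\ref{lem:std}.
Uniform normalization of surface $\bs$-reduction, the delicate step in
\cite{FGLT}, is obtained before any factorization. Uniqueness of normal forms is
a conclusion of the argument, so confluence is never used.

Theorem~\ref{thm:ext} also gives slightly more than Theorem~\ref{thm:strategy}.
Components may be reduced in any order, external $\id$ steps may be interleaved
with the others, and the total number of $\bc$ and $\id$ steps does not depend
on these choices. We have not reproved the auxiliary results of \cite{FGLT} that
this route makes unnecessary, such as postponement of $\iota$, weak
factorization, and uniform normalization of weak $\bs$-reduction.

\subsection{Related Work}

\paragraph{The Original Proof.}
Theorems~\ref{thm:fact}, \ref{thm:value}, \ref{thm:iota} and~\ref{thm:strategy},
Lemma~\ref{lem:term}, and the case $\rho=\bs$ of Corollary~\ref{cor:uniform} are
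results of \cite[Sections 6--8]{FGLT}. The observation in Lemma~\ref{lem:tail}
is used there as well. The critical pairs are also known: Cases 4 and 5 of
Proposition~\ref{prop:balance} appear in \cite[Section 5]{FGLT}, in the study of
confluence. Our contribution is to notice that a single weighting balances all
of them, and to derive the main theorems from this.

\paragraph{Proof Techniques.}
Both general techniques are borrowed. Random descent goes back to Newman
\cite{New42}, balanced local confluence is due to Toyama \cite{Toy92}, and van
Oostrom and Toyama \cite{vOT16} treat general measures of reductions. Our proof
of Lemma~\ref{lem:newman} is Huet's proof of Newman's lemma \cite{Hue80} with
weights added. The relation $\leadsto$ is modelled on the inductive definitions
of standard reduction by Loader \cite{Loa98} and Kashima \cite{Kas00}, which
follow work of Plotkin \cite{Plo75} and Xi \cite{Xi99}. The general scheme of
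deriving normalization from factorization and uniform normalization is studied
in \cite{AFG19}.

\paragraph{Other Call-by-Value Calculi.}
Our external reduction is an analogue of the external strategy of Accattoli,
Condoluci and Sacerdoti Coen \cite{ACS21} for the value substitution calculus.
We take the words ``external'' and ``rigid'' from them, with different
definitions. Their strategy has the diamond property, and it is proved
normalizing in \cite{AGL23} by means of multi types. For the shuffling calculus
\cite{CG14}, which has a rule like $\sigma$, the invariance of the number of
$\beta$ steps was also obtained with such types \cite{Gue18}.

\end{document}
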